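\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\def\ge{\geqslant}
\def\le{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharpness of the Denisov--Young condition]{A short proof that the
Denisov--Young condition for wave operators is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Young proved that a Jacobi matrix in the Szeg\H{o} class has wave
operators if the associated Verblunsky coefficients satisfy
$\sum_{s=n}^{2n}|\gamma_s|^2=o(1/\log n)$. Denisov then showed that $o$ cannot
be replaced by $O$. We give a short proof of the latter result. The
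coefficients are explicit, and the only tools are Taylor's formula and the
unitarity of the evolution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

By a theorem of Denisov and Young \cite{DY}, a Jacobi matrix in the Szeg\H{o}
class has wave operators whenever its Verblunsky coefficients obey
\begin{equation}\label{little}
\lim_{n\to\infty}\log n\sum_{s=n}^{2n}|\gamma_s|^2=0\,.
\end{equation}
Denisov \cite{D} used the $SU(1,1)$ nonlinear Fourier transform (NLFT) to show
that this condition is sharp. The purpose of this note is to derive his theorem
directly from the time-dependent equation.

We begin with the setting. Given bounded sequences $b_n>0$ and $v_n\in\R$, the
Jacobi matrix $J$ is the self-adjoint operator on $\ell^2(\N)$ defined by
\[
(Jy)_n=b_{n-1}y_{n-1}+v_ny_n+b_ny_{n+1},\qquad n\in\N,
\]
where the first term is absent for $n=1$. The choice $b_n=\frac12$, $v_n=0$
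gives the free matrix $J_0$. The wave operators are the strong limits
\begin{equation}\label{WO}
\Omega_\pm=\lim_{t\to\pm\infty}e^{-itJ}e^{itJ_0}\,.
\end{equation}

The matrices of interest are parametrized as follows (see
\cite[Chapter~1]{Simon}). Every sequence $\{\gamma_n\}_{n\in\Z^+}$ in $(-1,1)$
is the sequence of Verblunsky coefficients of a unique probability measure
$\sigma$ on the unit circle, and $\sigma$ is even. The image $\rho$ of $\sigma$
under $z\mapsto\Re z$ is the spectral measure of the matrix $J$ given by the
Geronimus relations
\begin{equation}\label{ger}
\begin{split}
b_n&=\tfrac12\bigl((1-\gamma_{2n-3})(1-\gamma_{2n-2}^2)(1+\gamma_{2n-1})\bigr)^{1/2},\\
v_n&=\tfrac12\bigl((1-\gamma_{2n-3})\gamma_{2n-2}-(1+\gamma_{2n-3})\gamma_{2n-4}\bigr).
\end{split}
\end{equation}
Here $\gamma_{-1}:=-1$, so the value of $\gamma_{-2}$ is irrelevant. By
Szeg\H{o}'s theorem, $\rho$ is in the Szeg\H{o} class on $[-1,1]$ exactly when
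$\{\gamma_n\}\in\ell^2(\Z^+)$. For our purposes, \eqref{ger} can be taken as the
definition of $J$. We quote the positive result for comparison only.

\begin{theorem}[Denisov--Young, \cite{DY}]\label{thm:DY}
If $\{\gamma_n\}\in\ell^2(\Z^+)$ satisfies \eqref{little}, then $\Omega_\pm$
exist, and their range is the absolutely continuous subspace of $J$.
\end{theorem}

The result that we reprove is the following.

\begin{theorem}[Denisov, \cite{D}]\label{thm:main}
For some sequence $\{\gamma_n\}\in\ell^2(\Z^+)$ with values in $(-1,1)$ and with
\begin{equation}\label{big}
\limsup_{n\to\infty}\,\log n\sum_{s=n}^{2n}|\gamma_s|^2<\infty\,,
\end{equation}
neither of the strong limits \eqref{WO} exists.
\end{theorem}

As in \cite{D}, the upper limit in \eqref{big} can be made arbitrarily small.
For any prescribed $\eta\in(0,1)$, our example satisfies
\begin{equation}\label{point}
|\gamma_s|\le\eta\,(s\log s)^{-1/2},\qquad s\ge2\,.
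\end{equation}

The proof in \cite{D} adapts the ``daisy'' construction of \cite{D2026}. It
estimates the NLFT of a single bump to all orders, multiplies the transfer
matrices of many bumps, and finds the argument of the resulting orthogonal
polynomials. It then returns to the dynamics through the analysis in \cite{DY}.
We need none of these steps. We add one explicit correction to a free wave
packet, which cancels the first-order effect of the perturbation. The term that
is left acts like a potential of one sign and of size $((t-T)\log T)^{-1}$ for
$T+\sqrt T\le t\le2T$. Its integral in $t$ does not tend to zero as
$T\to\infty$, and this rules out convergence.

The design of the example is taken from \cite{D}: it consists of sparse blocks
of squared $\ell^2$-norm about $1/\log T$, in which the frequency is tuned to
the position of a free wave at time $T$. That such a ``chirp'' makes the
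quadratic term of perturbation theory logarithmically large, even if one stops
short of the resonance, was discovered by Muscalu, Tao, and Thiele \cite{MTT}.
The tools that we bring to the problem are classical. We describe the free wave
in the position representation, as in Yafaev \cite{Y}, and our correction is the
first step of the method of averaging. The final pairing of two solutions is the
usual way to disprove scattering for long-range interactions, cf.\ \cite{G,JO}.
\medskip

\noindent\textbf{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2(\N)$. The
inner product is linear in its first argument.
\item For a function $u(t,x)$, we write $u(t)$, or simply $u$, for the sequence
$\{u(t,n)\}_{n\in\N}$. The subscripts $t$ and $x$ denote partial derivatives.
\item $L:=i\partial_t+J$ and $L_0:=i\partial_t+J_0$, so that
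\begin{equation}\label{duh}
i\partial_t(e^{-itJ}u)=e^{-itJ}Lu,\qquad
i\partial_t(e^{-itJ_0}u)=e^{-itJ_0}L_0u\,.
\end{equation}
\item $X\lesssim Y$ stands for $X\le CY$, and $X\sim Y$ for
$X\lesssim Y\lesssim X$. The constants here and in $O(\cdot)$ depend only on
$\eta$ and on the function $h$ fixed below.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

\noindent{\it The free wave.} For $0<x<t$, let
\[
k(t,x):=\arcsin(x/t),\qquad S(t,x):=t\cos k+xk\,.
\]
Since $x=t\sin k$, we have
\begin{equation}\label{eik}
S_x=k,\qquad S_t=\cos k\,.
\end{equation}
Fix a smooth real function $h$ that is supported in $[\frac18,\frac15]$ and
equals $1$ on $[\frac17,\frac16]$. For $t\ge100$, define
\begin{equation}\label{psi}
A(t,x):=t^{-1/2}h(x/t),\qquad \psi:=Ae^{iS},
\end{equation}
with $\psi=0$ wherever $A=0$. Then $\|\psi(t)\|\lesssim1$. A Taylor expansion
(Lemma~\ref{lem:free} in the Appendix) shows that, for some $f\in\ell^2(\N)$,
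\begin{equation}\label{free}
\|L_0\psi(t)\|\lesssim t^{-2},\qquad
\lim_{t\to+\infty}\|\psi(t)-e^{itJ_0}f\|=0\,.
\end{equation}
We will choose $J$ so that $e^{-itJ}e^{itJ_0}f$ has no limit as $t\to+\infty$.
\medskip

\noindent{\it The coefficients.} Fix $\eta\in(0,1)$. For each integer $m\ge2$,
put
\begin{gather*}
T:=10^{m^2},\qquad I:=[T/10,\,T/2],\qquad
\delta:=\frac{\eta}{\sqrt{\log T}},\qquad \eps:=\frac{\delta}{\sqrt T},\\
p(x):=k(T,x),\qquad\theta(x):=2S(T,x),
\end{gather*}
so that $\theta'=2p$. We suppress the dependence on $m$. The intervals $I$ are
disjoint, and we define
\begin{equation}\label{gamma}
\gamma_{2n-2}:=\eps\sin\theta\bigl(n+\tfrac12\bigr)\qquad
\text{for } n\in I\cap\N,\ m\ge2\,.
\end{equation}
All other $\gamma_s$, $s\in\Z^+$, are set to zero. Then $|\gamma_s|<1$ and
\[
\sum_{s}|\gamma_s|^2\le\sum_{m\ge2}\eps^2T
=\frac{\eta^2}{\log10}\sum_{m\ge2}\frac1{m^2}<\infty\,.
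\]
The indices $s=2n-2$ in \eqref{gamma} are less than $T$, so \eqref{point} holds.
Consequently, the upper limit in \eqref{big} is at most $\eta^2\log2$.

From now on, $m$ is large and
\[
t=T+\tau,\qquad \sqrt T\le\tau\le T\,.
\]
For these $t$, the sequence $\psi(t)$ is supported in $K:=[T/8,\,2T/5]$, and the
$2$-neighborhood of $K$ lies in $I$. If $n-1,n\in I$, then \eqref{ger} gives
\[
b_n=\tfrac12(1-\gamma_{2n-2}^2)^{1/2}=\tfrac12+O(\eps^2),\qquad
v_n=\tfrac\eps2\Bigl(\sin\theta\bigl(n+\tfrac12\bigr)
-\sin\theta\bigl(n-\tfrac12\bigr)\Bigr).
\]
Since $\theta(n\pm\frac12)=\theta(n)\pm p(n)+O(T^{-1})$ and $T^{-1}\lesssim\eps$,
we have $v_n=q(n)+O(\eps^2)$, where
\[
q:=\eps\sin p\,\cos\theta\,.
\]
Therefore,
\begin{equation}\label{pert}
\|(J-J_0-q)y\|\lesssim\eps^2\|y\|\qquad\text{for every $y$ supported in $K$.}
\end{equation}
\smallskip

\noindent{\it The corrected wave.} For $x\in I$, we have
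\[
\frac1{20}\le\sin k<\sin p\le\frac12,\qquad
\sin p-\sin k=\frac{x\tau}{tT}\sim\frac\tau T\,.
\]
Hence $\sin(p+k)\sim1$ and $\sin(p-k)\sim\tau/T$. Define
\[
c_\pm:=\frac{\eps}{4\sin(p\pm k)},\qquad
w:=c_+e^{i\theta}+c_-e^{-i\theta},\qquad u:=(1+w)\psi,
\]
with $u=0$ outside $I$. The derivatives $p'$, $k_x$, and $k_t$ are $O(T^{-1})$
on $I$, so
\begin{equation}\label{c}
0<c_+\lesssim c_-\sim\frac{\eps T}{\tau},\qquad
|\partial_tc_\pm|+|\partial_xc_\pm|\lesssim\frac{\eps T}{\tau^2}\,.
\end{equation}
As $\eps T/\tau\le\delta$ and $\eps^2T=\delta^2$, it follows that
\begin{equation}\label{upper}
\|u-\psi\|\lesssim\delta,\qquad \|qw\psi\|\lesssim\delta^2/\tau\,.
\end{equation}

The function $w\psi$ is the sum of two terms $Be^{i\Phi}$, with $B=c_\pm A$ and
$\Phi=S\pm\theta$. By Taylor's formula (Lemma~\ref{lem:taylor} in the Appendix),
$L_0$ acts on such a term approximately as multiplication by
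\[
\cos\Phi_x-\Phi_t\stackrel{\eqref{eik}}{=}\cos(k\pm2p)-\cos k
=-2\sin p\,\sin(p\pm k)=-\frac{\eps\sin p}{2c_\pm}\,.
\]
The two products add up to $-q\psi$. To bound the error in
Lemma~\ref{lem:taylor}, we combine \eqref{c} and $\tau\le T$ with
\[
|A|\lesssim T^{-1/2},\qquad |A_t|+|A_x|\lesssim T^{-3/2},\qquad
|\Phi_{xx}|\lesssim T^{-1}.
\]
The error is thus $O(T^{-1/2}\cdot\eps T/\tau^2)$ at each $n$ within distance
$1$ of $K$. At all other $n$, both $L_0(w\psi)$ and $q\psi$ vanish. Hence
\begin{equation}\label{cancel}
\|L_0(w\psi)+q\psi\|\lesssim\eps T/\tau^2\,.
\end{equation}
Now write
\begin{equation}\label{Lu}
Lu=qw\psi+r,\qquad r:=L_0\psi+\bigl(L_0(w\psi)+q\psi\bigr)+(J-J_0-q)u\,.
\end{equation}
By \eqref{free}, \eqref{cancel}, and \eqref{pert},
\begin{equation}\label{rem}
\int_{T+\sqrt T}^{2T}\|r(t)\|\,dt\lesssim
\int_{\sqrt T}^{T}\Bigl(\frac1{T^2}+\frac{\eps T}{\tau^2}+\eps^2\Bigr)d\tau
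\le\frac1T+\delta+\delta^2\to0,\qquad m\to\infty\,.
\end{equation}

The main term in \eqref{Lu} has a sign. Indeed, \eqref{c} gives
\[
\Re(qw)=\eps(c_++c_-)\sin p\,\cos^2\theta
\gtrsim\frac{\delta^2}{\tau}\cos^2\theta\qquad\text{on }I.
\]
Since $\frac15\le\theta'\le\frac\pi3$ on $I$, for $n,n+1\in I$ we have
\[
|\cos\theta(n)|+|\cos\theta(n+1)|\ge\sin\bigl(\theta(n+1)-\theta(n)\bigr)
\ge\sin\tfrac15\,.
\]
So $\cos^2\theta\gtrsim1$ at one or both of any two consecutive integers in $I$.
Also, $|\psi(t,n)|^2=1/t$ for all $n\in[t/7,\,t/6]$. Therefore,
\begin{equation}\label{lower}
\Re\langle qw\psi,\psi\rangle\ge c_0\,\delta^2/\tau
\end{equation}
with some $c_0>0$ independent of $m$ and $t$.
\medskip

\noindent{\it The contradiction.} Suppose that $e^{-itJ}e^{itJ_0}f\to g$ as
$t\to+\infty$. By \eqref{free} and unitarity, $\|e^{itJ}g-\psi(t)\|\to0$.
Consider
\[
G(t):=\langle e^{-itJ}u(t),g\rangle=\langle u(t),e^{itJ}g\rangle,\qquad
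T+\sqrt T\le t\le2T\,.
\]
By the first bound in \eqref{upper}, $G(t)=\|g\|^2+o(1)$. Here and below, $o(1)$
tends to zero as $m\to\infty$, uniformly in $t$. On the other hand, \eqref{duh}
and \eqref{Lu} give
\[
iG'(t)=\langle Lu,e^{itJ}g\rangle=\langle qw\psi,\psi\rangle
+\langle qw\psi,e^{itJ}g-\psi\rangle+\langle r,e^{itJ}g\rangle\,.
\]
From \eqref{lower} and the second bound in \eqref{upper}, we obtain
\[
\Re\bigl(iG'(t)\bigr)\ge\bigl(c_0-o(1)\bigr)\frac{\delta^2}{\tau}
-\|g\|\,\|r(t)\|\,.
\]
We integrate this inequality, using \eqref{rem} and
\[
\int_{\sqrt T}^{T}\frac{\delta^2}{\tau}\,d\tau=\frac{\delta^2\log T}{2}
=\frac{\eta^2}{2}\,.
\]
The result is
\[
o(1)=\Re\bigl(iG(2T)-iG(T+\sqrt T)\bigr)\ge\frac{c_0\eta^2}{2}-o(1),
\]
which is false for large $m$. Thus $\Omega_+$ does not exist.

Finally, $J$ and $J_0$ have real entries, so $e^{itJ}e^{-itJ_0}\bar f$ is the
complex conjugate of $e^{-itJ}e^{itJ_0}f$. Hence $\Omega_-$ does not exist
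either. \qed

\section{Appendix}

We record the two applications of Taylor's formula used above. Recall that
$(J_0y)_n=\frac12(y_{n+1}+y_{n-1})$ for $n\ge2$.

\begin{lemma}\label{lem:free}
The function $\psi$ defined in \eqref{psi} satisfies \eqref{free} for some
$f\in\ell^2(\N)$.
\end{lemma}

\begin{proof}
The value $(L_0\psi)(t,n)$ is zero unless $t/8-1\le n\le t/5+1$. For such $n$
and for $x\in[n-1,n+1]$, we have $|\partial_x^jA|\lesssim t^{-1/2-j}$ and
$|\partial_x^jk|\lesssim t^{-j}$, $j=0,1,2$. By \eqref{eik},
\[
S(t,n\pm1)=S\pm k+\tfrac12k_x+O(t^{-2}),\qquad
A(t,n\pm1)=A\pm A_x+O(t^{-5/2}),
\]
where the functions on the right are evaluated at $(t,n)$. Hence
\[
\psi(t,n\pm1)=e^{iS\pm ik}\bigl(A\pm A_x+\tfrac i2k_xA\bigr)+O(t^{-5/2})\,.
\]
We average over the two signs and add $i\psi_t=e^{iS}(iA_t-A\cos k)$. Since
$\sin k=x/t$ and $k_x\cos k=1/t$, this gives
\[
(L_0\psi)(t,n)=ie^{iS}\Bigl(A_t+\frac ntA_x+\frac{A}{2t}\Bigr)+O(t^{-5/2})\,.
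\]
The expression in parentheses vanishes because $A=t^{-1/2}h(x/t)$. Summing the
squares over the $O(t)$ relevant indices, we get
$\|L_0\psi(t)\|\lesssim t^{-2}$. By \eqref{duh}, the derivative of
$e^{-itJ_0}\psi(t)$ is then integrable at $+\infty$, and we take
$f:=\lim_{t\to+\infty}e^{-itJ_0}\psi(t)$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $n\ge2$, and let $B$ and $\Phi$ be real functions that are smooth near
$\{t\}\times[n-1,n+1]$. Then, at the point $(t,n)$,
\[
\bigl|L_0(Be^{i\Phi})-(\cos\Phi_x-\Phi_t)Be^{i\Phi}\bigr|
\le|B_t|+\sup|B_x|+|B|\sup|\Phi_{xx}|,
\]
where the suprema are taken over $x\in[n-1,n+1]$.
\end{lemma}

\begin{proof}
We have $i\partial_t(Be^{i\Phi})=(iB_t-\Phi_tB)e^{i\Phi}$ and
\[
\bigl|(Be^{i\Phi})(t,n\pm1)-Be^{i\Phi\pm i\Phi_x}\bigr|
\le\sup|B_x|+|B|\sup|\Phi_{xx}|\,.
\]
It remains to average over the two signs.
\end{proof}

\end{document}
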